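\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,stmaryrd,xcolor,ytableau,fullpage,hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\definecolor{darkred}{rgb}{0.7,0,0}
\newcommand{\defn}[1]{{\color{darkred}\emph{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\SD}{\mathsf{SD}}
\newcommand{\GP}{G\hspace{-0.2mm}P}
\newcommand{\GQ}{G\hspace{-0.2mm}Q}
\newcommand{\gp}{g\hspace{-0.1mm}p}
\newcommand{\gq}{g\hspace{-0.1mm}q}
\newcommand{\jp}{j\hspace{-0.1mm}p}
\newcommand{\jq}{j\hspace{-0.1mm}q}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sg}{\mathsf{g}}
\newcommand{\sj}{\mathsf{j}}
\newcommand{\bx}{\mathbf{x}}
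\newcommand{\by}{\mathbf{y}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ShPP}{\mathsf{ShPP}}
\newcommand{\ShBT}{\mathsf{ShBT}}
\newcommand{\quand}{\quad\text{and}\quad}

\begin{document}
\title{A short proof of the combinatorial formulas for\\ shifted dual stable Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dual $K$-theoretic Schur $P$- and $Q$-functions are defined by a Cauchy identity with
Ikeda and Naruse's symmetric functions $\GQ_\lambda$ and $\GP_\lambda$.
Settling conjectures of Nakagawa--Naruse and Chiu--Marberg, Lewis and Marberg showed that these duals
enumerate shifted plane partitions and that their conjugates enumerate shifted bar tableaux.
We give a short proof of both theorems, for all skew shapes.
We attach a long first row to a strict partition and expand the resulting $\GP$- or $\GQ$-function in two ways,
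treating one variable first as the largest and then as the smallest.
The outcome is a Pieri rule whose coefficients count bar tableaux, and both formulas follow from it.
No Bender--Knuth involutions are needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a new proof of the main theorems of Lewis and Marberg \cite{LM},
which express four families of symmetric functions as weighted sums over fillings of shifted diagrams.
In this introduction we recall the definitions, state the theorems and their application to a conjecture of Ikeda and Naruse,
and explain how our argument differs from the original one.

\subsection{Shifted set-valued tableaux}

All partitions in this paper are strict, and $\ell(\lambda)$ is the number of nonzero parts of $\lambda$.
The \defn{shifted diagram} of $\lambda$ is the set of boxes
$\SD_\lambda:=\{(i,j): 1\le i\le \ell(\lambda),\ i\le j<i+\lambda_i\}$.
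These sets are the finite order ideals of $\{(i,j):1\le i\le j\}$ in the componentwise order.
We use French notation, so $(i+1,j)$ is above $(i,j)$ and $(i,j+1)$ is to its right.
The box $(i,j)$ lies on \defn{diagonal} $j-i$, and diagonal $0$ is the \defn{main diagonal}.
For $\mu\subseteq\lambda$, put $\SD_{\lambda/\mu}:=\SD_\lambda\setminus\SD_\mu$ and $|\lambda/\mu|:=|\lambda|-|\mu|$.

Our \defn{letters} are $1'<1<2'<2<\cdots$, and both $k'$ and $k$ have \defn{value} $k$.
A \defn{set-valued tableau} of shape $\lambda/\mu$ places a finite nonempty set of letters in each box of $\SD_{\lambda/\mu}$, so that
\begin{itemize}
\item each letter in a box is at most each letter in the adjacent boxes above it and to its right, and
\item no primed letter lies in two boxes of one row, and no unprimed letter in two boxes of one column.
\end{itemize}
Let $|T|$ be the number of letters in such a tableau $T$, and let $\bx^T$ be the monomial with one factor $x_k$ for each letter of value $k$.

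\begin{definition}
The \defn{$K$-theoretic Schur $Q$-function} $\GQ_\lambda\in\ZZ[\beta]\llbracket x_1,x_2,\dots\rrbracket$ is the sum of $\beta^{|T|-|\lambda|}\bx^T$ over all set-valued tableaux $T$ of shape $\lambda$.
The \defn{$K$-theoretic Schur $P$-function} $\GP_\lambda$ is the same sum restricted to tableaux with no primed letters on the main diagonal.
\end{definition}

Our main proofs quote just one theorem about these power series. It is also used in \cite{LM}.

\begin{theorem}[{Ikeda and Naruse \cite[Thm.~9.1]{IN}}]\label{sym-thm}
Each $\GP_\lambda$ and $\GQ_\lambda$ is symmetric in $x_1,x_2,\dots$.
\end{theorem}

\subsection{Dual functions}

Write $\overline x:=\frac{-x}{1+\beta x}$, and let $\omega$ be the $\ZZ[\beta]$-linear involution of the ring of symmetric functions
that transposes the indices of Schur functions.

\begin{definition}[\cite{CM,NN}]
The \defn{dual functions} $\gp_\lambda$ and $\gq_\lambda$ are determined by
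\begin{equation}\label{cauchy-eq}
\sum_\lambda \GQ_\lambda(\bx)\gp_\lambda(\by)=\sum_\lambda \GP_\lambda(\bx)\gq_\lambda(\by)=\prod_{i,j\ge1}\frac{1-\overline{x_i}y_j}{1-x_iy_j}.
\end{equation}
Their \defn{conjugates} are $\jp_\lambda:=\omega(\gp_\lambda)$ and $\jq_\lambda:=\omega(\gq_\lambda)$.
Each of these four families is linearly independent. For $f\in\{\gp,\gq,\jp,\jq\}$, the \defn{skew function} $f_{\lambda/\mu}$ is the coefficient in the expansion
\begin{equation}\label{skew-eq}
f_\lambda(\bx,\by)=\sum_\mu f_\mu(\bx)f_{\lambda/\mu}(\by).
\end{equation}
\end{definition}

\subsection{Plane partition and bar tableau generating functions}

A \defn{shifted plane partition} of shape $\lambda/\mu$ places one letter in each box of $\SD_{\lambda/\mu}$ so that rows and columns weakly increase.
Its weight $\wt(T)$ is the sequence whose $k$th term is the number of rows containing $k'$ plus the number of columns containing $k$.
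Let $\ShPP_Q(\lambda/\mu)$ be the set of these fillings, and let $\ShPP_P(\lambda/\mu)$ consist of those whose main diagonal has only primed letters.

A \defn{shifted bar tableau} of shape $\lambda/\mu$ is a set-valued tableau with one letter per box, together with a partition of its boxes into \defn{bars}.
A bar is a contiguous string of equal letters; it is horizontal if they are unprimed and vertical if they are primed.
For a bar tableau $T$, let $|T|$ be the number of bars and let $\bx^T$ have one factor $x_k$ for each bar of value $k$.
Let $\ShBT_Q(\lambda/\mu)$ be the set of these tableaux, and let $\ShBT_P(\lambda/\mu)$ consist of those whose main diagonal has only unprimed letters.
All four sets are empty when $\mu\not\subseteq\lambda$.

We prove the following two theorems. For $\mu=\emptyset$ they are \cite[Thms.~1.4 and 1.5]{LM}, conjectured in \cite{NN} and \cite{CM} respectively.
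The skew cases appear in \cite[\S4]{LM}.

\begin{theorem}[Lewis and Marberg]\label{pp-thm}
For all strict partitions $\lambda$ and $\mu$,
\[
\gp_{\lambda/\mu}=\sum_{T\in\ShPP_P(\lambda/\mu)}(-\beta)^{|\lambda/\mu|-|\wt(T)|}\bx^{\wt(T)}
\quand
\gq_{\lambda/\mu}=\sum_{T\in\ShPP_Q(\lambda/\mu)}(-\beta)^{|\lambda/\mu|-|\wt(T)|}\bx^{\wt(T)}.
\]
\end{theorem}

\begin{theorem}[Lewis and Marberg]\label{bar-thm}
For all strict partitions $\lambda$ and $\mu$,
\[
\jp_{\lambda/\mu}=\sum_{T\in\ShBT_P(\lambda/\mu)}(-\beta)^{|\lambda/\mu|-|T|}\bx^{T}
\quand
\jq_{\lambda/\mu}=\sum_{T\in\ShBT_Q(\lambda/\mu)}(-\beta)^{|\lambda/\mu|-|T|}\bx^{T}.
\]
\end{theorem}

\subsection{Application to structure constants}

Ikeda and Naruse conjectured that the finite $\ZZ[\beta]$-spans of $\{\GP_\lambda\}$ and $\{\GQ_\lambda\}$ are rings.
The first case follows from work of Clifford, Thomas, and Yong \cite{CTY}.
The second was reduced to Theorem~\ref{bar-thm} by Chiu and Marberg \cite[\S7]{CM}, and so was settled in \cite{LM}.
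For completeness we include this deduction in Section~\ref{ring-sect}.

\begin{corollary}[{\cite[Thm.~1.6]{LM}}]\label{ring-cor}
For $\sG\in\{\GP,\GQ\}$ there are nonnegative integers $a_{\lambda\mu}^\nu$ with
$\sG_\lambda\sG_\mu=\sum_\nu a_{\lambda\mu}^\nu\beta^{|\nu|-|\lambda|-|\mu|}\sG_\nu$.
The sum is finite, and $a_{\lambda\mu}^\nu=0$ unless $|\nu|\ge|\lambda|+|\mu|$ and $\ell(\nu)\le\ell(\lambda)+\ell(\mu)$.
\end{corollary}

\subsection{Comparison with earlier work}

Theorems~\ref{pp-thm} and \ref{bar-thm} are shifted analogues of results of Lam and Pylyavskyy \cite[\S9]{LP}.
Fermionic formulas for the dual functions, of a different kind, are given in \cite{Iwao,BIIY}.

The proof in \cite{LM} begins by showing that the bar tableau sums are symmetric.
This requires a lengthy construction of Bender--Knuth involutions, which are of independent interest and which our argument does not produce.
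It continues by matching Pieri rules for the dual functions in separate case analyses for $P$ and $Q$, and concludes with an induction and the skew Cauchy identities of \cite{CM}.

We bypass these steps by using the symmetry of $\GP$ and $\GQ$ instead.
Let $\mu^+=(N,\mu_1,\mu_2,\dots)$ with $N$ large, and consider the equation
\[
\GQ_{\mu^+}(x_1,\dots,x_n,z)=\GQ_{\mu^+}(z,x_1,\dots,x_n).
\]
On the left, the letters carrying $z$ lie along the rim $\SD_{\mu^+/\mu}$.
Their total weight turns out to count the bar tableaux on the \emph{complementary} part of the rim, in the variable $y=\beta+z^{-1}$.
On the right, the letters carrying $z$ fill almost all of the first row, and what remains is a tableau of shape $\mu$ and a detached row.
The equation thus becomes a Pieri rule, which we iterate to obtain \eqref{cauchy-eq}.

Several ingredients have precedents.
Lewis and Marberg already relate set-valued and bar tableaux on complementary ribbons \cite[Lems.~4.7, 4.11, 4.14, 4.18]{LM};
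our Lemma~\ref{complement-lem} is a variant of that relation with the inner and outer shapes exchanged.
The passage from bar tableaux to plane partitions in Lemma~\ref{inverse-lem} is also theirs, and we reprove it by their method.
Obtaining a Cauchy identity from a commutation relation by inverting a variable is a familiar device for lattice models; see \cite[\S4]{Borodin}.
Finally, Pieri rules for the $\GP$- and $\GQ$-functions are known in other forms from \cite{BR,INN}, but we do not use them.

\subsection{Outline}

Section~\ref{prelim-sect} fixes notation and describes tableaux on a rim.
The heart of the paper is Section~\ref{pieri-sect}, which proves the Pieri rule.
In Section~\ref{derive-sect} we deduce Theorems~\ref{pp-thm} and \ref{bar-thm} and Corollary~\ref{ring-cor}.

\section{Preliminaries}\label{prelim-sect}

We first set up notation that handles $P$ and $Q$ together, and then record two elementary facts about tableaux.

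\subsection{Conventions}

Throughout, we are in one of the following two cases.
\begin{itemize}
\item \textbf{Case Q:} $\sG_\lambda:=\GQ_\lambda$ and $\epsilon:=1$, while $\sg_{\lambda/\mu}$ and $\sj_{\lambda/\mu}$ denote the sums over $\ShPP_P(\lambda/\mu)$ and $\ShBT_P(\lambda/\mu)$ in Theorems~\ref{pp-thm} and \ref{bar-thm}.
\item \textbf{Case P:} $\sG_\lambda:=\GP_\lambda$ and $\epsilon:=0$, while $\sg_{\lambda/\mu}$ and $\sj_{\lambda/\mu}$ denote the sums over $\ShPP_Q(\lambda/\mu)$ and $\ShBT_Q(\lambda/\mu)$. In this case all set-valued tableaux counted by $\sG$ avoid primes on the main diagonal.
\end{itemize}
We do not assume that $\sg_{\lambda/\mu}$ or $\sj_{\lambda/\mu}$ is symmetric.
Separating the letters of value at most $k$ from the rest shows that, for $f\in\{\sg,\sj\}$,
\begin{equation}\label{branch-eq}
f_{\lambda/\mu}(y_1,\dots,y_m)=\sum_\nu f_{\nu/\mu}(y_1,\dots,y_k)\,f_{\lambda/\nu}(y_{k+1},\dots,y_m).
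\end{equation}
The part of $\sG_\lambda$ of lowest degree in $\bx$ is the Schur $P$- or $Q$-function of $\lambda$, which has degree $|\lambda|$.
These classical functions are linearly independent, and remain so in $n$ variables if $\ell(\lambda)\le n$ \cite[\S III.8]{Mac}.
Hence an infinite sum $\sum_\lambda c_\lambda\sG_\lambda(\bx)$, with $c_\lambda$ free of $\bx$, converges and determines its coefficients.

\begin{lemma}\label{diag-lem}
In a set-valued tableau, values strictly increase along each diagonal.
\end{lemma}

\begin{proof}
Take letters $a$ in $(i,j)$ and $c$ in $(i+1,j+1)$. The shape also contains $(i,j+1)$, and any letter $b$ there has $a\le b\le c$.
If $b$ is primed then $a<b$, and if $b$ is unprimed then $b<c$. Either way the value of $a$ is less than that of $c$.
\end{proof}

\subsection{Rims}\label{rim-sect}

Fix a strict partition $\mu$ and an integer $N>\mu_1$, and let $\mu^+:=(N,\mu_1,\mu_2,\dots)$.
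Then $\SD_{\mu^+}$ consists of a first row of length $N$ and the translate of $\SD_\mu$ by $(1,1)$.
The \defn{rim} $\SD_{\mu^+/\mu}$ has exactly one box $b_d$ on each diagonal $d=0,1,\dots,N-1$,
and $b_d$ is either directly to the right of $b_{d-1}$ or directly below it. Example~\ref{rim-ex} has a picture.

Let $D$ be a skew shape contained in the rim, to be filled using only $k'$ and $k$.
The tableau conditions amount to the following rule.
\begin{itemize}
\item[($*$)] If $b_{d-1}$ and $b_d$ are both in $D$, then $b_d$ contains just $k$ when it is right of $b_{d-1}$, and just $k'$ when it is below $b_{d-1}$.
\end{itemize}
Call $b_d\in D$ \defn{free} if $d\ge1$ and $b_{d-1}\notin D$, or if $d=0$ and we are in Case Q. Let $\varphi(D)$ be the number of free boxes.
A free box may hold $\{k'\}$, $\{k\}$, or $\{k',k\}$, and every other box has one possible entry.
Summing over the set-valued tableaux of this kind, we get
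\begin{equation}\label{free-eq}
\sum_T\beta^{|T|-|D|}z^{|T|}=z^{|D|}(2+\beta z)^{\varphi(D)}.
\end{equation}

\section{A Pieri rule from symmetry}\label{pieri-sect}

The goal of this section is Proposition~\ref{pieri-prop}. We keep $\mu$, $N$, and $\mu^+$ as above.
Let $z$ be an indeterminate, and set $y:=\beta+z^{-1}$ and $w:=2+\beta z$. Then
\begin{equation}\label{yz-eq}
z^{-1}=y-\beta,\qquad 1+\beta z=yz,\qquad w=(2y-\beta)z.
\end{equation}

\subsection{Removing the largest letters}

A partition $\lambda$ with $\mu\subseteq\lambda\subseteq\mu^+$ cuts the rim into an inner part $I:=\SD_{\lambda/\mu}$ and an outer part $O:=\SD_{\mu^+/\lambda}$.
A \defn{corner} is a box of $I$ with no box of $I$ directly above it or directly to its right.
The corners are thus the maximal boxes of $\SD_\lambda$ outside $\SD_\mu$, and no two of them are adjacent. Define
\[
W_\lambda:=\sum_S\beta^{|S|}z^{|O|+|S|}w^{\varphi(O\cup S)},
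\]
where $S$ runs over all subsets of the set of corners.

\begin{lemma}\label{large-lem}
We have $\sG_{\mu^+}(x_1,\dots,x_n,z)=\sum_{\mu\subseteq\lambda\subseteq\mu^+}W_\lambda\,\sG_\lambda(x_1,\dots,x_n)$.
\end{lemma}

\begin{proof}
Consider a tableau of shape $\mu^+$ with values at most $n+1$.
The letters of value at most $n$ form a tableau of some shape $\lambda$.
If $(i,j)\in\SD_\mu$ then $(i+1,j+1)\in\SD_{\mu^+}$, so by Lemma~\ref{diag-lem} the box $(i,j)$ has no letter of value $n+1$.
Hence $\mu\subseteq\lambda$, and the letters of value $n+1$ form a tableau on $O\cup S$ for some set $S$ of corners.
Conversely, any two such tableaux combine to give one of shape $\mu^+$.
The boxes of $S$ belong to both, which accounts for the factor $\beta^{|S|}$. Now apply \eqref{free-eq}.
\end{proof}

\subsection{Complementary ribbons}

The weight $W_\lambda$ was defined by filling $O$. The next lemma says that it also counts bar tableaux on $I$.

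\begin{lemma}\label{complement-lem}
If $\mu\subseteq\lambda\subseteq\mu^+$ and $\lambda_1<N$, then $W_\lambda=w^\epsilon z^N\,\sj_{\lambda/\mu}(y)$.
\end{lemma}

\begin{proof}
Call the connected components of $I$ \defn{runs}. A run is \defn{pinned} if we are in Case Q and it contains $b_0$.
For a run $C$, let $k$ be its number of boxes and let $s$ be its number of \defn{segments},
meaning maximal horizontal or vertical strings of two or more boxes.
Set $\delta=1$ if $C$ is pinned and $b_0$ is a corner, and $\delta=0$ otherwise.
We show that $\sj_{\lambda/\mu}(y)$ and $w^{-\epsilon}z^{-N}W_\lambda$ both equal the product over all runs of
\begin{equation}\label{run-eq}
F(C):=\begin{cases}
2y&\text{if $C$ is unpinned and $k=1$,}\\
(2y-\beta)\,y^s(y-\beta)^{k-s-1}&\text{if $C$ is unpinned and $k\ge2$,}\\
y^{s+\delta}(y-\beta)^{k-s-\delta}&\text{if $C$ is pinned.}
\end{cases}
\end{equation}

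\smallskip\noindent\emph{Bar tableaux.}
The runs are filled with $1'$ and $1$ independently. Read a run $C$ in order of increasing diagonals.
Its first letter must be $1$ if $C$ is pinned, and is arbitrary otherwise.
The remaining letters are forced by ($*$) and form $s$ maximal blocks of equal letters, one for each segment.
So the whole run has $r=s$ blocks if its first two letters agree, and $r=s+1$ blocks if they differ or if $k=1$.

A box has weight $y$ if it starts a bar and $-\beta$ if it continues one.
The first box of each block must start a bar, and any other box may do either, so these letters contribute $y^r(y-\beta)^{k-r}$.
For an unpinned run, adding over the two choices of first letter gives \eqref{run-eq}.
In a pinned run the first two letters agree exactly when $b_1$ is in $C$ and right of $b_0$, that is, when $b_0$ is not a corner.
Then $r=s+\delta$, which again gives \eqref{run-eq}.

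\smallskip\noindent\emph{Set-valued tableaux.}
Since $\lambda_1<N$, each run is followed by a box of $O$.
These are the free boxes of $O$, along with $b_0$ if $b_0\in O$ in Case Q. Therefore $\varphi(O)$ is $\epsilon$ plus the number of unpinned runs.

For a corner $c=b_d$, let $o(c)$ count how many of $b_{d-1}$ and $b_{d+1}$ are in $O$,
where the nonexistent box $b_{-1}$ is counted in Case P but not in Case Q.
Adjoining $c$ to $O$ changes $\varphi$ by $1-o(c)$, and these changes add because corners are not adjacent.
The sum over $S$ therefore factors. As $|O|=N-|I|$, we find that $w^{-\epsilon}z^{-N}W_\lambda$ is the product over all runs of
\[
z^{-k}\cdot\left\{\begin{array}{ll}w&\text{if $C$ is unpinned}\\ 1&\text{if $C$ is pinned}\end{array}\right\}\cdot
\prod_{\text{corners }c\in C}\bigl(1+\beta z\,w^{1-o(c)}\bigr).
\]
By \eqref{yz-eq}, the factor for $c$ equals $(yz)^2$, $yz$, or $2yz/w$ according as $o(c)$ is $0$, $1$, or $2$.
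The last possibility occurs exactly when $C=\{c\}$ is unpinned, and then the run contributes $2y$.

In any other run the factor for $c$ is $(yz)^{2-o(c)}$.
Here $2-o(c)$ is the number of segments containing $c$, plus one if $C$ is pinned and $c=b_0$.
Every segment contains exactly one corner, namely its top or right end, so these exponents sum to $s+\delta$.
The run thus contributes $z^{-k}w(yz)^s$ if it is unpinned and $z^{-k}(yz)^{s+\delta}$ if it is pinned.
By \eqref{yz-eq}, this is $F(C)$.
\end{proof}

\begin{example}\label{rim-ex}
Take $\mu=(4,1)$, $N=7$, and $\lambda=(5,3,1)$. With $I$ shaded, the rim is
\[
\ytableausetup{boxsize=0.6cm,aligntableaux=center}
\begin{ytableau}
\none & \none & *(lightgray) b_0 \\
\none & \none[\cdot] & *(lightgray) b_1 & *(lightgray) b_2 & b_3 \\
\none[\cdot] & \none[\cdot] & \none[\cdot] & \none[\cdot] & *(lightgray) b_4 & b_5 & b_6
\end{ytableau}\ .
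\]
In Case Q the corners $b_0,b_2,b_4$ have $o(c)=0,1,2$, so
$W_\lambda=z^3w^2\cdot(yz)^2\cdot yz\cdot 2yz/w=wz^7\cdot2y^4$.
Correspondingly, $\ShBT_P(\lambda/\mu)$ has two elements with values $1$, each with four bars: the boxes $b_0,b_1,b_2$ hold $1,1',1$, and $b_4$ holds either letter.
\end{example}

\subsection{Removing the smallest letters}

Fix an integer $e\ge0$, and write $\equiv$ for equality up to terms of degree greater than $e$ in $x_1,\dots,x_n$.

\begin{lemma}\label{small-lem}
If $N\ge e+\mu_1+2$, then
\[
\sG_{\mu^+}(z,x_1,\dots,x_n)\equiv w^\epsilon z^N\,\sG_\mu(x_1,\dots,x_n)\prod_{i=1}^n\frac{1+x_iy}{1+\overline{x_i}y}.
\]
\end{lemma}

\begin{proof}
Use the letters $0'<0<1'<1<\dots<n$, where value $0$ carries the variable $z$.
By Lemma~\ref{diag-lem}, the letters of value $0$ occur only in the first row, say in its first $N-m$ boxes.
We may ignore tableaux with $m>e$.
Then $N-m\ge\mu_1+2$, so every box under the second row has only letters of value $0$.
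For fixed $m$, the tableau therefore consists of three independent pieces:
\begin{itemize}
\item the letters of value $0$, which contribute $w^\epsilon z^{N-m}$;
\item the rows above the first, which form any tableau of shape $\mu$ with positive values and contribute $\sG_\mu(x_1,\dots,x_n)$;
\item the positive letters of the first row, which fill its last $m$ boxes and may also enter box $(1,N-m)$.
\end{itemize}
It remains to sum the weight of the third piece, times $z^{-m}$, over $m$. We may let $m$ run over all nonnegative integers, since the terms with $m>e$ are $\equiv0$.

Insert the letters of this piece in increasing order, starting from box $(1,N-m)$.
A letter of value $i$ either joins the current box, with weight $\beta x_i$, or opens a new box, with weight $z^{-1}x_i$.
The letter $i'$ is used at most once, in either way.
The letter $i$ may join the current box at most once, and may then open any number of new boxes. So the sum is
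\[
\prod_{i=1}^n\bigl(1+(\beta+z^{-1})x_i\bigr)\,\frac{1+\beta x_i}{1-z^{-1}x_i}
=\prod_{i=1}^n\frac{(1+x_iy)(1+\beta x_i)}{1+\beta x_i-x_iy}
=\prod_{i=1}^n\frac{1+x_iy}{1+\overline{x_i}y}.\qedhere
\]
\end{proof}

\subsection{Comparing the expansions}

For an indeterminate $t$, let $K(t):=\prod_{i\ge1}\frac{1+x_it}{1+\overline{x_i}t}$.

\begin{proposition}\label{pieri-prop}
For every strict partition $\mu$ we have $\sum_\lambda\sj_{\lambda/\mu}(t)\,\sG_\lambda(\bx)=K(t)\,\sG_\mu(\bx)$.
\end{proposition}

\begin{proof}
Fix $n$ and $e$, and take $N=e+\mu_1+2$.
If $\lambda_1\ge N$ then $\sG_\lambda(x_1,\dots,x_n)\equiv0$.
If $\lambda_1<N$ and $\sj_{\lambda/\mu}(y)\ne0$, then $\SD_{\lambda/\mu}$ has at most one box on each diagonal by Lemma~\ref{diag-lem}, so $\mu\subseteq\lambda\subseteq\mu^+$.
Lemmas~\ref{large-lem} and \ref{complement-lem} therefore give
\[
\sG_{\mu^+}(x_1,\dots,x_n,z)\equiv w^\epsilon z^N\sum_\lambda\sj_{\lambda/\mu}(y)\,\sG_\lambda(x_1,\dots,x_n).
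\]
By Theorem~\ref{sym-thm}, the left side is also the polynomial in Lemma~\ref{small-lem}.
Compare the coefficients of each monomial in $x_1,\dots,x_n$ of degree at most $e$, and cancel $w^\epsilon z^N$ in the domain $\ZZ[\beta,z^{\pm1}]$.
Since $n$ and $e$ are arbitrary, this proves the identity for $t=y$.
That suffices, because $y=\beta+z^{-1}$ is transcendental over $\ZZ[\beta]$.
\end{proof}

\section{Generating function derivations}\label{derive-sect}

We now transfer the Pieri rule to plane partitions, and then iterate both versions.

\subsection{From bar tableaux to plane partitions}

The following lemma and its proof are due to Lewis and Marberg \cite[Lem.~4.21]{LM}.

\begin{lemma}\label{inverse-lem}
For all strict partitions $\lambda$ and $\mu$ we have $\sum_\nu\sg_{\nu/\mu}(t)\,\sj_{\lambda/\nu}(-t)=\delta_{\lambda\mu}$.
\end{lemma}

\begin{proof}
Work in the free $\ZZ[\beta,t]$-module on the strict partitions contained in $\lambda$, and let $L=\lambda_1$.
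For $1\le i\le L$, let $r_i$ send $\nu$ to $\sum_\kappa(-\beta)^{|\nu/\kappa|-1}\kappa$, summed over all $\kappa\subsetneq\nu$ with $\SD_{\nu/\kappa}$ inside row $i$.
Define $c_i$ in the same way using column $i$, except that in Case Q it may not remove a box of the main diagonal.
These operators are nilpotent. Put
\[
\mathcal R:=(1+tr_1)\cdots(1+tr_L)\quand\mathcal C:=(1+tc_1)\cdots(1+tc_L).
\]

The operator $\mathcal R$ removes an arbitrary skew shape in exactly one way, row by row from the top.
The weight is $t$ for each row met and $-\beta$ for each further box.
Likewise $\mathcal C$ removes any skew shape (avoiding the main diagonal in Case Q) column by column from the right.
Filling the boxes removed by $\mathcal C$ with $1$ and those removed by $\mathcal R$ with $1'$, we see that the coefficient of $\mu$ in $\mathcal R\mathcal C\nu$ is $\sg_{\nu/\mu}(t)$.

Now expand $\mathcal R^{-1}=(1+tr_L)^{-1}\cdots(1+tr_1)^{-1}$ in geometric series.
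This operator removes any number of horizontal bars from the end of row $1$, then from row $2$, and so on, with weight $-t(-\beta)^{k-1}$ for a bar of $k$ boxes.
Each row is shortened before the row above it, so only boxes with nothing above them can be removed.
Thus $\mathcal R^{-1}$ removes, once each, the skew shapes that have at most one box per column and are cut into horizontal bars.
Similarly $\mathcal C^{-1}$ removes the skew shapes that have at most one box per row and are cut into vertical bars (avoiding the main diagonal in Case Q).
Filling the horizontal bars with $1$ and the vertical bars with $1'$ shows that the coefficient of $\nu$ in $\mathcal C^{-1}\mathcal R^{-1}\lambda$ is $\sj_{\lambda/\nu}(-t)$.
The lemma is the identity $(\mathcal R\mathcal C)(\mathcal C^{-1}\mathcal R^{-1})=1$.
\end{proof}

\begin{corollary}\label{pieri-cor}
For every strict partition $\mu$ we have $\sum_\nu\sg_{\nu/\mu}(t)\,\sG_\nu(\bx)=K(-t)^{-1}\sG_\mu(\bx)$.
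\end{corollary}

\begin{proof}
By Lemma~\ref{inverse-lem} and Proposition~\ref{pieri-prop},
\[
\sG_\mu=\sum_\nu\sg_{\nu/\mu}(t)\sum_\lambda\sj_{\lambda/\nu}(-t)\,\sG_\lambda=K(-t)\sum_\nu\sg_{\nu/\mu}(t)\,\sG_\nu.\qedhere
\]
\end{proof}

\subsection{Cauchy identities}

\begin{proof}[Proof of Theorems~\ref{pp-thm} and \ref{bar-thm}]
Apply Corollary~\ref{pieri-cor} and Proposition~\ref{pieri-prop} with $t=y_m,\dots,y_1$ in turn, using \eqref{branch-eq}, and let $m\to\infty$. This gives
\begin{align}
\sum_\lambda\sg_{\lambda/\mu}(\by)\,\sG_\lambda(\bx)&=\sG_\mu(\bx)\prod_{i,j\ge1}\frac{1-\overline{x_i}y_j}{1-x_iy_j},\label{g-eq}\\
\sum_\lambda\sj_{\lambda/\mu}(\by)\,\sG_\lambda(\bx)&=\sG_\mu(\bx)\prod_{i,j\ge1}\frac{1+x_iy_j}{1+\overline{x_i}y_j}.\label{j-eq}
\end{align}
For $\mu=\emptyset$, equation \eqref{g-eq} is the defining identity \eqref{cauchy-eq}.
So $\sg_\lambda$ is $\gp_\lambda$ in Case Q and $\gq_\lambda$ in Case P.

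The involution $\omega$, acting on the $\by$ variables, exchanges $\prod_j(1-ay_j)^{-1}$ and $\prod_j(1+ay_j)$.
It therefore takes the right side of \eqref{g-eq} to the right side of \eqref{j-eq}.
Hence $\sj_\lambda=\omega(\sg_\lambda)$, which is $\jp_\lambda$ in Case Q and $\jq_\lambda$ in Case P.

In particular, $f_\lambda$ is symmetric for $f\in\{\sg,\sj\}$.
We may thus order all of the $\bx$ variables before the $\by$ variables, and \eqref{branch-eq} yields $f_\lambda(\bx,\by)=\sum_\mu f_\mu(\bx)f_{\lambda/\mu}(\by)$.
This is the expansion \eqref{skew-eq} that defines the skew functions, so both theorems hold for all $\mu$.
\end{proof}

\subsection{Finiteness of products}\label{ring-sect}

This last subsection follows \cite[\S7]{CM} and \cite[\S1.5]{LM}. It uses three further results, none of which was needed above.
\begin{itemize}
\item[(A)] For each $L$, the polynomials $\sG_\nu(x_1,\dots,x_L)$ with $\ell(\nu)\le L$ form a $\ZZ[\beta]$-basis of a subring of $\ZZ[\beta][x_1,\dots,x_L]$ \cite[Thm.~3.1 and Prop.~3.2]{IN}.
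\item[(B)] At $\beta=-1$, this ring maps homomorphically onto the $K$-theory of a maximal orthogonal (Case P) or Lagrangian (Case Q) Grassmannian. The image of $\sG_\nu$ is the Schubert basis class $[\mathcal O_\nu]$, of codimension $|\nu|$, if $\nu_1\le L$, and is zero otherwise \cite[Cor.~8.1]{IN}.
\item[(C)] The coefficient of $[\mathcal O_\nu]$ in $(-1)^{|\nu|-|\lambda|-|\mu|}[\mathcal O_\lambda][\mathcal O_\mu]$ is nonnegative \cite{Brion}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{ring-cor}]
Let $n=\ell(\lambda)$ and $L=\ell(\lambda)+\ell(\mu)$. Using \eqref{j-eq} for $\mu$ and for $\emptyset$ gives
\[
\sum_\kappa\sj_\kappa(y_1,\dots,y_n)\,\sG_\kappa\sG_\mu=\sum_\nu\sj_{\nu/\mu}(y_1,\dots,y_n)\,\sG_\nu.
\]
By Lemma~\ref{diag-lem}, only terms with $\ell(\kappa)\le n$ and $\ell(\nu)\le L$ are nonzero.
The polynomials $\sj_\kappa(y_1,\dots,y_n)$ with $\ell(\kappa)\le n$ are linearly independent over $\QQ(\beta)$, since at $\beta=0$ they become Schur $P$- or $Q$-polynomials.
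Choose a $\QQ(\beta)$-linear functional on $\QQ(\beta)[y_1,\dots,y_n]$ sending $\sj_\kappa$ to $\delta_{\kappa\lambda}$, and apply it to the coefficient of each monomial in $\bx$.
We obtain a possibly infinite expansion $\sG_\lambda\sG_\mu=\sum_{\ell(\nu)\le L}c_\nu\sG_\nu$ with $c_\nu\in\QQ(\beta)$.

Such an expansion is determined by its restriction to $x_1,\dots,x_L$. By (A), it is therefore finite and has $c_\nu\in\ZZ[\beta]$.
Each $\sG_\nu$ is homogeneous of degree $|\nu|$ when $\deg\beta=-1$, so $c_\nu$ is an integer multiple of $\beta^{|\nu|-|\lambda|-|\mu|}$ and vanishes when this exponent is negative.
These integers are nonnegative by (B) and (C), applied with sufficiently many variables.
\end{proof}

\end{document}
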